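\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theononum}{Theorem}

\numberwithin{equation}{section}

\newcommand{\de}{\colon}
\newcommand{\st}{\mid}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Homotopy Lie algebra of arbitrary arrangements]{Homotopy Lie algebra of the complements of arbitrary subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ar$ be any finite arrangement of real affine subspaces. We prove that each component of its complement either has the homotopy type of a product of spheres, or receives a map from a wedge of two spheres which has a left homotopy inverse after looping. We bound the dimensions of the two spheres optimally. When all codimensions are at least $3$, the conjectures of Avramov--F\'elix, Moore and Vigu\'e-Poirrier follow for the complement.
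\end{abstract}

\maketitle

\section{Introduction}
Let $\Ar=\{x_1,\dotsc,x_n\}$ be a set of affine subspaces of $\R^N$, none of which contains another, and let $M(\Ar)=\R^N\setminus\bigcup x_i$. Codimensions are always real, and $x^\perp$ is the vector space orthogonal to $x$. For a $1$-connected space $X$, we write $L_X=\pi_\star(\Omega X)\otimes\Q$. The Avramov--F\'elix conjecture predicts that $L_X$ contains a free graded Lie algebra $\Lie(u,v)$ whenever $X$ is a rationally hyperbolic finite complex (see~\cite[\S39]{fe00}).

G.~Debongnie studied central complex arrangements with a geometric lattice and without hyperplanes. He proved in~\cite{de08} that $M(\Ar)$ is then rationally elliptic exactly when the sum of the $x_i^\perp$ is direct, and in~\cite{de07} that $L_{M(\Ar)}$ contains $\Lie(u,v)$ otherwise. Both proofs use the formality theorem of Feichtner and Yuzvinsky~\cite{yu05}, and formality fails for general lattices~\cite{ds07}. Coordinate arrangements have been treated through moment-angle complexes. Bahri, Bendersky, Cohen and Gitler~\cite{bb14} determined the elliptic ones. Hao, Sun and Theriault~\cite{hs19} showed that a hyperbolic generalized moment-angle complex retracts onto a wedge of two spheres, and deduced Moore's conjecture for these complexes.

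Our main result holds for every arrangement, and it is integral.

\begin{theononum}
Let $\Ar$ be an arrangement in $\R^N$ with $\codim x_i\geq2$ for all $i$. Exactly one of the following holds.
\begin{enumerate}
\item The sum $x_1^\perp+\dotsb+x_n^\perp$ is direct, and $M(\Ar)\simeq\prod_i S^{\codim x_i-1}$.
\item There is a map $S^a\vee S^b\to M(\Ar)$, with $1\leq a\leq b$, which has a left homotopy inverse after looping.
\end{enumerate}
In the second case one can take $a+b\leq2N-2$ and $b\leq\max(N-1,\lfloor3N/2\rfloor-4)$. Both bounds are optimal for every $N\geq2$.
\end{theononum}

We prove the alternative inside any open convex subset of $\R^N$. So it also applies to each component of the complement when $\Ar$ contains real hyperplanes.

Suppose that all codimensions are at least $3$, so that $M(\Ar)$ is $1$-connected. Then case (2) gives an injective map $\Lie(u,v)\to L_{M(\Ar)}$, which proves the Avramov--F\'elix conjecture for $M(\Ar)$. We also obtain, for these spaces, Moore's conjecture on homotopy exponents, its strengthening by Huang and Theriault~\cite{ht21}, and the conjecture of Vigu\'e-Poirrier~\cite{vi84} on free loop spaces (theorem~\ref{theo:conj}). We make no claim about these conjectures for general finite complexes. For complex arrangements, $\Lie(u,v)$ is even a retract of the Lie algebra $L_{M(\Ar)}$ (theorem~\ref{theo:retract}).

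The proof finds a fat wedge of spheres in $M(\Ar)$. Its prototype is Hattori's description of generic complex hyperplane complements as skeleta of tori~\cite{ha75}. The use of Morse theory on subspace complements goes back to Goresky and MacPherson~\cite{gm88}, and a reduction to a minimal bad subarrangement occurs in~\cite{bb14}. Systems of half-spaces with empty intersection were used by Yoshinaga~\cite{yo24} to produce essential spheres in hyperplane complements.

In section~\ref{sec:model}, the complement is replaced by an open subset of a product of spheres. The fat wedge is constructed in section~\ref{sec:generalsit}. Section~\ref{sec:main} shows that it splits off after looping and draws the consequences. Four lemmas used along the way are proved in section~\ref{sec:technical}.

\section{Geometric model of subspace arrangements}\label{sec:model}
Let $(x_i)_{i\in I}$ be any finite family of affine subspaces of $\R^N$, of codimensions $c_i\geq2$. Choose surjective affine maps $f_i\de\R^N\to\R^{c_i}$ with $x_i=f_i^{-1}(0)$. Let $Df_i$ be the linear part of $f_i$, and let $S_i$ be the unit sphere of $\R^{c_i}$. For $\sigma\subseteq I$, put
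\[
x_\sigma=\bigcap_{i\in\sigma}x_i,\quad f_\sigma=(f_i)_{i\in\sigma},\quad c_\sigma=\sum_{i\in\sigma}c_i,\quad P_\sigma=\prod_{i\in\sigma}S_i,\quad d_\sigma=\dim P_\sigma=c_\sigma-|\sigma|,
\]
with $x_\emptyset=\R^N$. We call $\sigma$ \emph{independent} if $f_\sigma$ is surjective, that is, if the sum $\sum_{i\in\sigma}x_i^\perp$ is direct.

Let $V\subseteq\R^N$ be a non-empty open convex set, and let
\[
K(V)=\{\sigma\subseteq I\st x_\sigma\cap V\neq\emptyset\}.
\]
The family is \emph{transverse in $V$} if every member of $K(V)$ is independent. A point $z$ is a \emph{witness} for $e=(e_i)\in P_\sigma$ if $\langle f_i(z),e_i\rangle>0$ for all $i\in\sigma$. We define
\[
M_\sigma(V)=V\setminus\bigcup_{i\in\sigma}x_i,\qquad Z_\sigma(V)=\{e\in P_\sigma\st e\text{ has a witness in }V\}.
\]
The set $Z_\sigma(V)$ is open in $P_\sigma$. Put $\mu_i=f_i/|f_i|$ and $\mu_\sigma=(\mu_i)_{i\in\sigma}$. The subscript is omitted from $M$, $Z$ and $\mu$ when $\sigma=I$.

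\begin{lemma}\label{lem:model}
The map $\mu_\sigma\de M_\sigma(V)\to Z_\sigma(V)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The witnesses in $V$ for a given $e$ form a convex subset of $M_\sigma(V)$, and a witness for $e$ is a witness for all nearby points. A partition of unity therefore gives a continuous map $s\de Z_\sigma(V)\to M_\sigma(V)$ such that $s(e)$ is a witness for $e$. Both $z$ and $s\mu_\sigma(z)$ are witnesses for $\mu_\sigma(z)$, so the linear homotopy joins $s\mu_\sigma$ to the identity. In the other direction, move each $e_i$ to $\mu_i(s(e))$ along the shortest arc. The point $s(e)$ remains a witness throughout, so this homotopy stays in $Z_\sigma(V)$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $e\in P_\sigma$, let $\tau\subseteq\sigma$ be independent, and let $z\in V\cap x_\tau$. If $\langle f_i(z),e_i\rangle>0$ for all $i\in\sigma\setminus\tau$, then $e\in Z_\sigma(V)$.
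\end{lemma}
\begin{proof}
Choose $\xi$ with $Df_i(\xi)=e_i$ for all $i\in\tau$. For small $\eps>0$, the point $z+\eps\xi$ lies in $V$ and is a witness for $e$.
\end{proof}

The \emph{fat wedge} of $P_\sigma$ at a point $o$ is
\[
W=\{e\in P_\sigma\st e_i=o_i\text{ for some }i\in\sigma\}.
\]
It is a finite complex of dimension less than $d_\sigma$, and $P_\sigma$ is obtained from it by attaching one cell of dimension $d_\sigma$. Thus $W$ is a deformation retract of $P_\sigma\setminus\{q\}$ for every $q\notin W$.

\section{General situation}\label{sec:generalsit}
From now on, $U\subseteq\R^N$ is a non-empty open convex set and $\Ar=(x_i)_{i\in I}$ is a family as above. We assume that each $x_i$ meets $U$ and that $x_i\not\subseteq x_j$ for $i\neq j$, since the other subspaces can be discarded. We study $M=M(U)$. Every component of the complement of an arbitrary finite arrangement has this form: take for $U$ a chamber of its hyperplanes.

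We call $\Ar$ \emph{split in $U$} if $I$ is independent and $x_I$ meets $U$. For $U=\R^N$, this just says that the sum of the $x_i^\perp$ is direct.

\begin{proposition}\label{prop:split}
If $\Ar$ is split in $U$, then $M\simeq P_I$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:push}, with $\tau=\sigma=I$, gives $Z(U)=P_I$. Now apply lemma~\ref{lem:model}.
\end{proof}

When $\Ar$ is not split, we will apply the next lemma to a suitable $V\subseteq U$. It is easy to map a fat wedge to the complement of a few well-chosen subspaces. The point is to make it avoid all the others.

\begin{lemma}\label{lem:fat}
Suppose that $\Ar$ is transverse in a non-empty open convex set $V$, and that the set $I(V)=\{i\st x_i\cap V\neq\emptyset\}$ is not in $K(V)$. Then there are a set $\sigma\subseteq I(V)$, a fat wedge $W\subset P_\sigma$ and a map $\phi\de W\to M(V)$ such that
\begin{enumerate}
\item $|\sigma|\geq2$, $\sigma\notin K(V)$, and all proper subsets of $\sigma$ are independent;
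\item $W\subseteq Z_\sigma(V)\neq P_\sigma$;
\item $\mu_\sigma\phi$ is homotopic in $Z_\sigma(V)$ to the inclusion of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subspaces which miss $V$ play no role, so we assume $I=I(V)$. Choose $\sigma\notin K(V)$ with $d_\sigma$ minimal, and put $m=d_\sigma-1$. Every $\tau$ with $d_\tau\leq m$ lies in $K(V)$. This includes the proper subsets of $\sigma$, and (1) follows.

For each $\tau\in K(V)$, choose $z_\tau\in x_\tau\cap V$. Let $V_0$ be a bounded open convex polyhedron which contains all the $z_\tau$ and whose closure lies in $V$.

\emph{Step 1: the fat wedge.} The convex set $f_\sigma(V)$ is open in its affine hull and does not contain $0$. By separation, there is a vector $(w_i)_{i\in\sigma}$ such that
\[
\sum_{i\in\sigma}\langle f_i(z),w_i\rangle>0\quad\text{for all }z\in V.
\]
At $z=z_{\sigma\setminus\{i\}}$, this reads $\langle f_i(z),w_i\rangle>0$. So we may put $o_i=w_i/|w_i|$, and we let $W$ be the fat wedge at $o$. Lemma~\ref{lem:push}, applied at the points $z_{\sigma\setminus\{i\}}$, shows that $W\subseteq Z_\sigma(V_0)$. The displayed inequality shows that $-o\notin Z_\sigma(V)$. This proves (2).

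\emph{Step 2: letting the other subspaces move.} On $\widetilde V=V_0\times\prod_{j\notin\sigma}\R^{c_j}$, consider the affine maps
\[
\tilde f_i(z,y)=f_i(z)\quad(i\in\sigma),\qquad \tilde f_j(z,y)=f_j(z)+y_j\quad(j\notin\sigma).
\]
Let $\tilde x_\tau$, $\widetilde M$ and $\tilde\mu$ be the corresponding intersections, complement in $\widetilde V$ and map to $P_I$. If $\tilde x_\tau$ meets $\widetilde V$, then $\tau\cap\sigma\in K(V)$, so $\tilde f_\tau$ is surjective. Thus the new family is transverse in $\widetilde V$. Note also that $\tilde\mu_\sigma(\widetilde M)\subseteq Z_\sigma(V)$.

Let $s\de Z_\sigma(V_0)\to M_\sigma(V_0)$ be a homotopy inverse of $\mu_\sigma$. Fix $o_j\in S_j$ for $j\notin\sigma$, and define
\[
g\de W\to\widetilde M,\qquad g(e)=\bigl(s(e),\,(o_j-f_j(s(e)))_{j\notin\sigma}\bigr).
\]
Then $\tilde\mu_\sigma g=\mu_\sigma s|_W$ is homotopic in $Z_\sigma(V)$ to the inclusion.

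\emph{Step 3: moving them back.} There is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
\tilde\mu(z,y)\in Z(V)\quad\text{whenever }(z,y)\in\widetilde M\text{ and }|y|^2<\eta.
\end{equation}
Otherwise, compactness gives points $(z^k,y^k)\in\widetilde M$ converging to $(z,0)$, with $z\in V$, such that $\tilde\mu(z^k,y^k)$ converges to a point $e$ of the closed set $P_I\setminus Z(V)$. The set $\tau=\{i\st z\in x_i\}$ is independent, and $e_i=\mu_i(z)$ for $i\notin\tau$. This contradicts lemma~\ref{lem:push}.

Write $V_0=\{\ell_1>0,\dotsc,\ell_l>0\}$ with the $\ell_k$ affine, and put
\[
h(z,y)=|y|^2+\delta\sum_k 1/\ell_k(z),\qquad\delta>0.
\]
This function on $\widetilde V$ is smooth, positive, convex and proper. For $\delta$ small enough, $h(z_\tau,0)<\eta$ for every $\tau$ with $d_\tau\leq m$. Since $(z_\tau,0)\in\tilde x_\tau$ and $\dim W\leq m$, lemma~\ref{lem:morse} deforms $g$ in $\widetilde M$ to a map $g'$ with $h\circ g'<\eta$. By~\eqref{eq:eta}, $\tilde\mu g'$ takes values in $Z(V)$. By lemma~\ref{lem:model}, it is homotopic in $Z(V)$ to $\mu\phi$ for some $\phi\de W\to M(V)$. Projecting to $Z_\sigma(V)$, we get $\mu_\sigma\phi\simeq\tilde\mu_\sigma g'\simeq\tilde\mu_\sigma g$, which proves~(3).
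\end{proof}

The following notion records what is needed to split off a fat wedge. A \emph{test diagram} for $M$ is a diagram
\[
W\xrightarrow{\ \phi\ }M\xrightarrow{\ \mu_{\sigma'}\ }Y=\{(e,t)\in P_\sigma\times B\st e\neq\gamma(t)\}\subset P_{\sigma'}
\]
in which
\begin{itemize}
\item $\sigma\subseteq\sigma'\subseteq I$, $|\sigma|\geq2$, and all proper subsets of $\sigma$ are independent;
\item $B=P_{\sigma'\setminus\sigma}$, and $\gamma\de B\to P_\sigma$ is a smooth map such that $\mu_{\sigma'}(M)\subseteq Y$;
\item $W$ is a fat wedge of $P_\sigma$ and, for some $t_0\in B$, we have $\gamma(t_0)\notin W$ and $\mu_{\sigma'}\phi$ is homotopic in $Y$ to $e\mapsto(e,t_0)$.
\end{itemize}
If $\sigma'=\sigma$, then $B$ is a point and $Y=P_\sigma\setminus\{q\}$ for some $q\notin W$. In that case $W$ is a homotopy retract of $M$.

\section{Main result}\label{sec:main}
We first construct a test diagram whenever $\Ar$ is not split in $U$. The construction depends on whether or not $\Ar$ is transverse.

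\begin{proposition}\label{prop:a}
If $\Ar$ is transverse but not split in $U$, then $M$ has a test diagram.
\end{proposition}
\begin{proof}
The hypotheses give $I(U)=I\notin K(U)$, so lemma~\ref{lem:fat} applies with $V=U$. Take $\sigma'=\sigma$ and $Y=P_\sigma\setminus\{q\}$, where $q\notin Z_\sigma(U)$.
\end{proof}

\begin{proposition}\label{prop:b}
If $\Ar$ is not transverse in $U$, then $M$ has a test diagram.
\end{proposition}
\begin{proof}
There is a point of $U$ such that the set $J$ of indices of the subspaces through it is dependent. Choose such a point with $|J|$ minimal and take it as the origin, so that $f_j$ is linear for $j\in J$. Put $X=x_J$ and $c=\codim X$. Let $D\subseteq U$ be an open ball centred at $0$ which meets no $x_i$ with $i\notin J$.

Let $\tau\subseteq J$. If $x_\tau\neq X$, the indices of the subspaces through a point of $(D\cap x_\tau)\setminus X$ form a proper subset of $J$ containing $\tau$. By minimality, $\tau$ is independent, and $c_\tau=\codim x_\tau<c$. If $x_\tau=X$, then $c_\tau\geq c$, with equality exactly when $\tau$ is independent. Hence
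\begin{equation}\label{eq:threshold}
x_\tau\neq X\iff c_\tau<c,\qquad\quad\tau\text{ is independent}\iff c_\tau\leq c.
\end{equation}
Since $|J|\geq2$ and no subspace contains another, $c_j<c$ for all $j\in J$. Number the subspaces so that $1\in J$ and $c_1\leq c_j$ for all $j\in J$.

\emph{Step 1: choosing a half-ball.} We take $V=D\cap\{\ell>0\}$, where $\ell$ is a linear form chosen as follows.
\begin{itemize}
\item[(a)] Suppose that $c_{J\setminus\{1\}}<c$. Then $c_\tau<c$ for every $\tau\subsetneq J$. Choose $\ell$ vanishing on $X$, but not identically on any of these $x_\tau$. Then $I(V)=J$, and $K(V)$ consists of the proper subsets of $J$.
\item[(b)] Suppose that $c_{J\setminus\{1\}}\geq c$. Let $\tau\subseteq J\setminus\{1\}$ with $c_\tau<c$. Then $x_\tau\not\subseteq x_1$: otherwise $\tau\cup\{1\}$ would be dependent with $x_{\tau\cup\{1\}}=x_\tau\neq X$. So we can choose $t_0\in S_1$ such that $\ell=\langle f_1,t_0\rangle$ does not vanish identically on any of these $x_\tau$. Then $I(V)=J\setminus\{1\}$ and $K(V)=\{\tau\subseteq J\setminus\{1\}\st c_\tau<c\}$.
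\end{itemize}
In both cases, $\Ar$ is transverse in $V$ and $I(V)\notin K(V)$. Lemma~\ref{lem:fat} gives $\sigma\subseteq J$, a fat wedge $W\subseteq Z_\sigma(V)$ and a map $\phi\de W\to M(V)\subseteq M$.

\emph{Step 2: the case where $\sigma$ is dependent.} There is a non-zero vector $(w_i)_{i\in\sigma}$ such that $\sum_{i\in\sigma}\langle f_i,w_i\rangle$ vanishes on $\R^N$. Choose $q\in P_\sigma$ with $w_i=|w_i|q_i$ for all $i$. This point has no witness, so
\[
W\subseteq Z_\sigma(V)\subseteq Z_\sigma(U)\subseteq P_\sigma\setminus\{q\}.
\]
We obtain a test diagram with $\sigma'=\sigma$.

\emph{Step 3: the case where $\sigma$ is independent.} In case (a) we have $\sigma=J$, which is dependent. So we are in case (b), with $1\notin\sigma$, $c_\sigma=c$ and $x_\sigma=X\subseteq x_1$. It follows that
\[
f_1=\sum_{i\in\sigma}A_if_i
\]
for some linear maps $A_i\de\R^{c_i}\to\R^{c_1}$. Because $c_1\leq c_i$, the set $(\sigma\setminus\{i\})\cup\{1\}$ is independent by~\eqref{eq:threshold}. Thus $f_1$ maps $x_{\sigma\setminus\{i\}}$ onto $\R^{c_1}$. On this subspace $f_1=A_if_i$, so $A_i$ is surjective and its transpose $A_i^T$ is injective. Put $\sigma'=\sigma\cup\{1\}$, $B=S_1$ and
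\[
\gamma_i(t)=-A_i^Tt/|A_i^Tt|\qquad(t\in S_1,\ i\in\sigma).
\]
For all $z$ and $t$, we have
\[
\langle f_1(z),t\rangle+\sum_{i\in\sigma}|A_i^Tt|\,\langle f_i(z),\gamma_i(t)\rangle=0.
\]
So $(\gamma(t),t)$ never has a witness, and $\mu_{\sigma'}(M)\subseteq Z_{\sigma'}(U)\subseteq Y$.

Since $\langle f_1,t_0\rangle>0$ on $V$, we have $Z_\sigma(V)\times\{t_0\}\subseteq Z_{\sigma'}(V)\subseteq Y$. In particular $\gamma(t_0)\notin W$. Now move $\mu_1\phi(e)$ to $t_0$ along the shortest arc. The point $\phi(e)$ remains a witness, so this is a homotopy in $Y$ from $\mu_{\sigma'}\phi$ to $(\mu_\sigma\phi,t_0)$. By lemma~\ref{lem:fat}, the latter map is homotopic in $Z_\sigma(V)\times\{t_0\}$ to $e\mapsto(e,t_0)$.
\end{proof}

\begin{theorem}\label{theo:main}
If $\Ar$ is split in $U$, then $M\simeq\prod_iS^{c_i-1}$. Otherwise, there is a map $S^a\vee S^b\to M$ which has a left homotopy inverse after looping, with
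\[
1\leq a\leq b\leq\max(N-1,\lfloor3N/2\rfloor-4),\qquad a+b\leq2N-2.
\]
The two conclusions exclude each other.
\end{theorem}
\begin{proof}
The split case is proposition~\ref{prop:split}. Otherwise, propositions~\ref{prop:a} and~\ref{prop:b} give a test diagram, and $\Omega\phi\de\Omega W\to\Omega M$ has a left homotopy inverse by lemma~\ref{lem:test}. If $|\sigma|=2$, then $W$ is a wedge of two spheres of dimensions at most $N-1$, and we are done.

If $|\sigma|\geq3$, choose $i\in\sigma$ with $c_i$ minimal. Lemma~\ref{lem:wedge} gives a map $S^a\vee S^b\to W$ with a left homotopy inverse after looping, where $a=c_i-1$ and $b=d_\sigma-1\geq a$. We compose it with $\phi$. As $\sigma\setminus\{i\}$ is independent, we have $2c_i\leq c_{\sigma\setminus\{i\}}\leq N$. Therefore $b=c_\sigma-|\sigma|-1\leq N+\lfloor N/2\rfloor-4$ and $a+b\leq2N-5$.

Finally, a finite product of spheres has an abelian fundamental group and a finite-dimensional $\pi_{\geq2}\otimes\Q$. One of these properties fails for $S^a\vee S^b$, so its homotopy groups cannot inject into those of such a product.
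\end{proof}

\begin{proposition}\label{prop:sharp}
For every $N\geq2$, both bounds of theorem~\ref{theo:main} are optimal, already for $U=\R^N$.
\end{proposition}
\begin{proof}
The complement of two points is homotopy equivalent to $S^{N-1}\vee S^{N-1}$, which forces $a,b\geq N-1$. This settles the bound on $a+b$, and the bound on $b$ for $N\leq7$.

For $N\geq8$, take three generic affine subspaces of codimensions $\lfloor N/2\rfloor$, $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Any two meet transversally, and the three have no common point. By the proof of proposition~\ref{prop:a}, the fat wedge $W$ of $P_I$ is a homotopy retract of $M$. For a transverse arrangement in $\R^N$, the Goresky--MacPherson formula~\cite[Part III]{gm88} says that $H_\star(M;\Z)$ is free of rank $|K(\R^N)|$. Here the rank is $7$, as it is for $W$. Both spaces are $1$-connected, so $M\simeq W$.

Put $m=d_I-1=\lfloor3N/2\rfloor-4$. For $k<m$, we have $\pi_k(W)=\bigoplus_i\pi_k(S_i)$. The three finite-dimensional subalgebras $L_{S_i}$ of $L_W$ commute with each other, because $S_i\times S_j\subset W$ for $i\neq j$. Hence any two classes in $\pi_{<m}(W)$ generate a finite-dimensional subalgebra of $L_W$. This forces $b\geq m$.
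\end{proof}

We turn to the $1$-connected case. A space $X$ has an \emph{exponent} at a prime $p$ if some power of $p$ annihilates the $p$-torsion of $\pi_\star(X)$. A sequence \emph{grows exponentially} if its $k$-th term is at least $C^k$ for some $C>1$ and all large $k$. We write $\beta_k(X)=\dim H^{\leq k}(X^{S^1};\Q)$, where $X^{S^1}$ is the free loop space.

\begin{theorem}\label{theo:conj}
Let $U=\R^N$, and suppose that $c_i\geq3$ for all $i$. The following conditions are equivalent.
\begin{enumerate}
\item The sum of the $x_i^\perp$ is not direct.
\item $M$ is rationally hyperbolic.
\item There is an injective morphism $\Lie(u,v)\to L_M$.
\item An ideal of finite codimension in $L_M$ retracts onto a free Lie algebra on infinitely many generators.
\item There is a prime at which $M$ has no exponent.
\item For every prime $p$ and every $s\geq1$, the number of summands $\Z/p^s$ in $\bigoplus_{i\leq k}\pi_i(M)$ grows exponentially.
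\item The sequence $\beta_k(M)$ grows exponentially.
\end{enumerate}
When they hold,
\[
\limsup_{k\to\infty}\frac{\log\dim(\pi_k(M)\otimes\Q)}{k}\geq\frac{\log2}{N-2},
\]
with equality for the complement of two points.
\end{theorem}
\begin{proof}
The space $M$ is $1$-connected by general position. Being semialgebraic, it has the homotopy type of a finite complex.

If (1) fails, $M$ is a product of spheres up to homotopy. Then $L_M$ is finite-dimensional, and $M$ has an exponent at every prime by the theorems of James~\cite{ja57} and Toda~\cite{to56}. Also $\beta_k(M)$ is bounded by a polynomial, since $M^{S^1}$ has a finitely generated Sullivan model. So (2)--(7) all fail.

Assume (1). Theorem~\ref{theo:main} gives a map $S^a\vee S^b\to M$ which is split injective on homotopy groups, and $a\geq2$ because $\pi_1(M)=0$. Now $L_{S^a\vee S^b}=\Lie(u,v)$ with $|u|=a-1$ and $|v|=b-1$, whence (2) and (3). Boyde~\cite{bo22} proved that a wedge of two $1$-connected spheres has property (6). This gives (6) and (5) for $M$.

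Take a test diagram, and let $F$ be the homotopy fibre of $\mu_{\sigma'}\de M\to P_{\sigma'}$. Consider a small sphere normal to $x_i$, centred at a point of $x_i$ which lies on no other subspace. On this sphere, $\mu_i$ is a homeomorphism and the other $\mu_j$ are null-homotopic. So $\mu_{\sigma'}$ is surjective on homotopy groups. Hence $F$ is $1$-connected, and $L_F$ is an ideal of finite codimension in $L_M$. By lemmas~\ref{lem:wedge} and~\ref{lem:test}, a wedge of infinitely many $1$-connected spheres is a homotopy retract of $F$. This proves (4). Vigu\'e-Poirrier~\cite{vi84} proved that $\beta_k$ grows exponentially for a wedge of two $1$-connected spheres. The same is then true for $F$, and for $M$ by lemma~\ref{lem:loops}. This proves (7).

The enveloping algebra of $\Lie(u,v)$ has Hilbert series $(1-t^{a-1}-t^{b-1})^{-1}$. Its radius of convergence $\rho<1$ satisfies
\[
1=\rho^{a-1}+\rho^{b-1}\geq2\rho^{(a+b-2)/2}\geq2\rho^{N-2},
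\]
with equality if $a=b=N-1$. By the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of $\Lie(u,v)$ has the same radius of convergence. The last assertion follows.
\end{proof}

The next theorem covers all complex arrangements without hyperplanes, and so it strengthens the conclusion of~\cite{de07} for geometric lattices too.

\begin{theorem}\label{theo:retract}
Suppose that every $c_i$ is even and at least $4$, and that $\Ar$ is not split in $U$. Then there are morphisms of Lie algebras $\Lie(u,v)\to L_M\to\Lie(u,v)$ whose composite is the identity.
\end{theorem}
\begin{proof}
Take a test diagram. By lemma~\ref{lem:test}, $L_W$ is a retract of $L_M$. If $|\sigma|=2$, then $L_W=\Lie(u,v)$. If $|\sigma|\geq3$, then $L_W$ retracts onto $\Lie(u,v)$ by lemma~\ref{lem:wedge}.
\end{proof}

\section{Technical results}\label{sec:technical}
It remains to prove lemmas~\ref{lem:morse}--\ref{lem:loops}. Their proofs use none of the results of sections~\ref{sec:generalsit} and~\ref{sec:main}. The first lemma concerns any family of subspaces as in section~\ref{sec:model}.

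\begin{lemma}\label{lem:morse}
Suppose that $(x_i)_{i\in I}$ is transverse in an open convex set $V$. Let $h\de V\to[0,\infty)$ be smooth, convex and proper, and let $m\geq0$ and $\eta>0$. Assume that $x_\tau$ meets $\{h<\eta\}$ for every $\tau\subseteq I$ with $d_\tau\leq m$. Then every map $g$ from a finite complex of dimension at most $m$ to $M(V)$ is homotopic in $M(V)$ to a map with values in $\{h<\eta\}$.
\end{lemma}
\begin{proof}
For $0<\eps\leq1$, consider the smooth proper function
\[
H_\eps=h+\eps\sum_{i\in I}\frac1{|f_i|}
\]
on $M(V)$. Choose $\eta_0<\eta$ such that the hypothesis still holds with $\eta_0$ in place of $\eta$. Choose $\eta_1>\eta$ such that $H_1<\eta_1$ on the image of $g$.

We claim that, for small $\eps$, the Hessian of $H_\eps$ has more than $m$ negative eigenvalues at every critical point with value in $[\eta_0,\eta_1]$. Suppose not, and take $\eps_k\to0$ with offending critical points $z_k$. Since $h(z_k)\leq\eta_1$, we may assume that $z_k\to z\in V$. The equation for a critical point is
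\[
\nabla h(z_k)=\sum_{i\in I}(Df_i)^T\lambda_{i,k},\qquad\lambda_{i,k}=\eps_k\frac{f_i(z_k)}{|f_i(z_k)|^3}.
\]
Let $\tau_0=\{i\st z\in x_i\}$. For $i\notin\tau_0$, we have $\lambda_{i,k}\to0$. The set $\tau_0$ is independent, so $(Df_{\tau_0})^T$ is injective. Hence $\lambda_{i,k}$ converges to some $\lambda_i$ for each $i\in\tau_0$. Put $\tau=\{i\in\tau_0\st\lambda_i\neq0\}$.

The vector $\nabla h(z)=\sum_{i\in\tau}(Df_i)^T\lambda_i$ is orthogonal to $x_\tau$. By convexity, $z$ minimizes $h$ on $x_\tau\cap V$. Moreover $\eps_k/|f_i(z_k)|=|\lambda_{i,k}|\,|f_i(z_k)|$ tends to $0$ for every $i$, so that $h(z)=\lim H_{\eps_k}(z_k)\geq\eta_0$. The choice of $\eta_0$ now forces $d_\tau>m$.

Fix a linear right inverse $\kappa$ of $Df_{\tau_0}$. Consider the vectors $\xi=(\xi_i)_{i\in\tau_0}$ such that $\xi_i\perp f_i(z_k)$ for $i\in\tau$ and $\xi_i=0$ for $i\notin\tau$. They form a space of dimension $d_\tau$. In the second derivative of $H_{\eps_k}$ at $z_k$ in the direction $\kappa\xi$, the terms indexed by $\tau_0\setminus\tau$ vanish. The terms coming from $h$ and from the indices outside $\tau_0$ are bounded by $C|\xi|^2$, with $C$ independent of $k$. So this second derivative is at most
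\[
C|\xi|^2-\sum_{i\in\tau}\frac{\eps_k|\xi_i|^2}{|f_i(z_k)|^3}
=C|\xi|^2-\sum_{i\in\tau}\frac{|\lambda_{i,k}|}{|f_i(z_k)|}\,|\xi_i|^2.
\]
For $i\in\tau$, the coefficient $|\lambda_{i,k}|/|f_i(z_k)|$ tends to infinity. Thus, for large $k$, the Hessian is negative definite on a space of dimension $d_\tau>m$. This contradiction proves the claim.

Fix such an $\eps$. Choose regular values $\eta'\in(\eta_0,\eta)$ and $\eta''\in(\eta,\eta_1)$ of $H_\eps$ such that $H_\eps<\eta''$ on the image of $g$. A $C^2$-small perturbation, supported in the interior of the compact set $H_\eps^{-1}[\eta',\eta'']$, turns $H_\eps$ into a Morse function on this set whose critical points all have index greater than $m$. So, up to homotopy, $\{H_\eps\leq\eta''\}$ is obtained from $\{H_\eps\leq\eta'\}$ by attaching cells of dimension greater than $m$. Therefore $g$ can be deformed into $\{H_\eps\leq\eta'\}$, which is contained in $\{h<\eta\}$.
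\end{proof}

The next lemma rests on Porter's description of the homotopy fibre of a fat wedge~\cite{po66}. The free product which appears in its proof is classical (compare~\cite{le74}).

\begin{lemma}\label{lem:wedge}
Let $W$ be a fat wedge of $P=P_\sigma$, with $|\sigma|\geq2$. Put $m=d_\sigma-1$, and let $G$ be the homotopy fibre of $W\to P$.
\begin{enumerate}
\item $G$ has the homotopy type of a wedge of infinitely many spheres, all of dimension at least $m$.
\item If $|\sigma|\geq3$ and $i\in\sigma$, there is a map $S_i\vee S^m\to W$ with a left homotopy inverse after looping.
\item If moreover $c_j$ is even and at least $4$ for all $j\in\sigma$, then $L_W$ retracts onto a free Lie algebra on two generators.
\end{enumerate}
\end{lemma}
\begin{proof}
Porter's theorem (see also~\cite[\S2]{hs19}) identifies $G$ with the join of the spaces $\Omega S_j$, that is, with $\Sigma^{|\sigma|-1}\bigwedge_{j\in\sigma}\Omega S_j$. So (1) follows from $\Omega S^1\simeq\Z$ and the James splitting $\Sigma\Omega S^{k+1}\simeq\bigvee_{l\geq1}S^{kl+1}$ for $k\geq1$.

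Now let $|\sigma|\geq3$, so that $m\geq2$. Let $\chi\de(D^{m+1},S^m)\to(P,W)$ be a based characteristic map of the top cell. Let $A\subset W$ be either $S_i$ or $\bigvee_jS_j$. The inclusion of $A$ and $\chi$ define a map of pairs
\[
(A\vee D^{m+1},A\vee S^m)\to(P,W).
\]
It induces a map of homotopy fibres $G_A\to G$, where $G_A\simeq S^m\wedge(\Omega A)_+$ is a wedge of $1$-connected spheres. The path space $E$ of $P$ is contractible, its part over $W$ is $G$, and its pull-back by $\chi$ is fibre homotopy trivial. By excision,
\[
\widetilde H_k(G)\cong H_{k+1}(E,G)\cong H_{k+1}\bigl((D^{m+1},S^m)\times\Omega P\bigr)\cong H_{k-m}(\Omega P).
\]
In the same way $\widetilde H_k(G_A)\cong H_{k-m}(\Omega A)$. By naturality, the map $G_A\to G$ corresponds in homology to $\Omega A\to\Omega P$.

Take $A=S_i$. Then $H_\star(G_A)\to H_\star(G)$ is split injective. Represent a homogeneous basis of a complement by a map from a wedge of spheres $G'$. The map $G_A\vee G'\to G$ is a homology equivalence of $1$-connected spaces, so $G_A\to G$ has a left homotopy inverse. Multiplication of loops gives homotopy equivalences
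\[
\Omega G_A\times\Omega S_i\simeq\Omega(S_i\vee S^m),\qquad\Omega G\times\prod_{j\in\sigma}\Omega S_j\simeq\Omega W.
\]
They identify $\Omega(S_i\vee S^m)\to\Omega W$ with the product of $\Omega G_A\to\Omega G$ and the inclusion of a factor. This proves (2).

For (3), let $\iota_j\in L_W$ be the class of $S_j$, and let $\omega\in L_W$ be the class of $\chi|_{S^m}$. The $\iota_j$ have even degrees, and $S_j\times S_k\subset W$ for $j\neq k$. So they span an abelian subalgebra $\mathfrak a$, which maps isomorphically to $L_P$. Take $A=\bigvee_jS_j$. The map of wedges of spheres $G_A\to G$ is now surjective in homology, so $L_{G_A}\to L_G$ is surjective. Since $L_G$ is the kernel of $L_W\to L_P$, the $\iota_j$ and $\omega$ generate $L_W$. Thus the morphism from the free product $\mathfrak a*\Lie(\omega)$ to $L_W$ is surjective.

Let $p(t)$ be the Poincar\'e series of $\Omega P$. The enveloping algebra of the free product has Hilbert series $(p(t)^{-1}-t^{m-1})^{-1}$. That of $L_W$ is $H_\star(\Omega W;\Q)$, whose series is $p(t)(1-t^{m-1}p(t))^{-1}$ by the splitting above. These series agree, so $L_W\cong\mathfrak a*\Lie(\omega)$. Sending $\iota_j$ to $0$ for $j\neq i$ gives a retraction onto $\Lie(\iota_i,\omega)$.
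\end{proof}

\begin{lemma}\label{lem:test}
Consider a test diagram for $M$. Let $G$ and $F$ be the homotopy fibres of $W\to P_\sigma$ and of $\mu_{\sigma'}\de M\to P_{\sigma'}$.
\begin{enumerate}
\item The map $\Omega\phi$ has a left homotopy inverse.
\item $G$ is a homotopy retract of $F$.
\item If every $c_i$ is even and at least $4$, then $L_W$ is a retract of the Lie algebra $L_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space of pairs of distinct points of the connected manifold $P_\sigma$ is a fibre bundle over $P_\sigma$, and $Y\to B$ is its pull-back by $\gamma$. The fibre $Y_0=P_\sigma\setminus\{\gamma(t_0)\}$ has $W$ as a deformation retract. So, up to homotopy, $\mu_{\sigma'}\phi$ is the inclusion of this fibre. The bundle $Y\to B$ has the section $t\mapsto(-\gamma(t),t)$. Hence $\Omega Y\simeq\Omega Y_0\times\Omega B$, and $\Omega Y_0\to\Omega Y$ has a left homotopy inverse. This proves (1).

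For (2), replace $M\to Y$ by a fibration, and deform $\phi$ so that the composite $W\to Y$ is exactly $e\mapsto(e,t_0)$. We get maps $G\to F\to F'$, where $F'$ is the homotopy fibre of $Y\to P_{\sigma'}$. The inclusion $Y\to P_{\sigma'}$ is a map of bundles over $B$, and it restricts over $t_0$ to $Y_0\to P_\sigma$. These two maps therefore have the same homotopy fibre, and $G\to F'$ is a homotopy equivalence.

For (3), let
\[
Y'=\{(e,t)\in P_\sigma\times B\st e_i=-\gamma_i(t)\text{ for some }i\in\sigma\}.
\]
This is a fibrewise deformation retract of $Y$: push the $e_i$ away from the $\gamma_i(t)$ along geodesics, multiplying all the distances by a common factor until the largest one is $\pi$. Let $R_y$ denote the reflection in the hyperplane orthogonal to $y$, and let $o$ be the base point of $W$. Since $R_{-y}=R_y$, the formula
\[
\theta(e,t)_i=R_{e_i}R_{\gamma_i(t)}(o_i)
\]
defines a map $\theta\de Y'\to W$. The fibre of $Y'$ over $t_0$ is a fat wedge. On it, $\theta$ is the restriction of a product of based maps $S_i\to S_i$ of the form $y\mapsto R_y(o_i')$. These maps have degree $\pm2$, because the spheres have odd dimension. So $\theta$ is a rational homology equivalence on this fibre. It follows that the composite $W\to M\to Y\to Y'\to W$ induces an automorphism of $L_W$.
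\end{proof}

\begin{lemma}\label{lem:loops}
Let $F\to X\to P$ be a fibration of $1$-connected spaces with rational homology of finite type, and suppose that $l=\dim L_P$ is finite. Then $\beta_k(F)\leq(k+2)^{2l}\beta_k(X)$ for all $k$.
\end{lemma}
\begin{proof}
Let $(\Lambda E,d)\to(\Lambda E\otimes\Lambda E',d)$ be a minimal relative Sullivan model of $X\to P$, with $\dim E=l$. By~\cite{vs76}, a model of $X^{S^1}$ is
\[
\Lambda(E\oplus E')\otimes\Lambda(sE\oplus sE'),\qquad d(s\zeta)=-s(d\zeta),
\]
where $|s\zeta|=|\zeta|-1$ and $s$ is extended as a derivation. Its quotient by the ideal generated by $E\oplus sE$ is the corresponding model of $F^{S^1}$. Call \emph{weight} the word length in $sE\oplus sE'$. It is preserved by $d$, and it never exceeds the degree.

We form the quotient in $2l$ steps. We run through a basis of $E$ by increasing degree, and divide by each basis element and by its suspension. Each step replaces a free graded commutative algebra $C$ by $\overline C=C/(\zeta)$, where $\zeta$ is a generator and a cocycle. It suffices to prove that
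\[
\dim H^{\leq k}(\overline C)\leq(k+2)\dim H^{\leq k}(C).
\]
We use the long exact sequence of $0\to\zeta C\to C\to\overline C\to0$. If $|\zeta|$ is even, then $\zeta C$ is a copy of $C$ shifted up by $|\zeta|$, and the inequality holds with the factor $2$.

If $|\zeta|$ is odd, then $\zeta C$ is a shifted copy of $\overline C$. The connecting map is then an endomorphism $\partial$ of $H^{\leq k}(\overline C)$, of degree $1-|\zeta|$, whose kernel is the image of $H^{\leq k}(C)$. If $|\zeta|\geq3$, it lowers the degree. If $|\zeta|=1$, then $\zeta\in sE$ and $\partial$ lowers the weight. In both cases $\partial^{k+1}=0$, so the inequality holds with the factor $k+1$.
\end{proof}

\end{document}
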